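\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{definition}[subsubsection]{Definition}

\numberwithin{equation}{subsection}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\H{\mathrm H}
\def\G{\mathcal G}
\def\X{\mathfrak X}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Tamagawa numbers in field extensions]{Tamagawa numbers of semistable hyperelliptic curves in field extensions, via the graph Laplacian}
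\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Betts' theorem describing the Tamagawa number of the Jacobian of a semistable hyperelliptic curve over all finite extensions of its $p$-adic base field. The perfect powers in the theorem have a simple source: Frobenius is conjugate to its coprime powers as an automorphism of the dual graph, so the Laplacian has an integer determinant on each eigenspace of Frobenius.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with valuation ring $\O_K$ and residue field $k$, and let $X/K$ be a smooth, projective, geometrically integral curve. We call $X$ \emph{semistable} if it has a regular model with reduced normal crossings special fibre, and \emph{hyperelliptic} if it is equipped with a map of degree $2$ to a curve of genus $0$ over $K$. For a finite extension $L/K$, the \emph{Tamagawa number} $c_{X/L}$ counts the points of the component group of the N\'eron model of $\Jac(X_L)$ which are rational over the residue field of $L$. These numbers are the local factors in the Birch--Swinnerton-Dyer formula.

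This paper gives a short proof of the main theorem of Betts \cite{betts}, which determines the shape of the function $L\mapsto c_{X/L}$.

\subsection{Variation in field extensions}

\begin{theorem}[Betts {\cite[Theorem~1.1.1]{betts}}; see \S\ref{ss:general}]\label{thm:main}
To every semistable hyperelliptic curve $X/K$ one can attach triples $(a_d,r_d,s_d)\in\N\times\N_0\times\Z$, indexed by $d\in\N$ and all but finitely many equal to $(1,0,0)$, with the following property. If $L/K$ is a finite extension with ramification degree $e$ and residue degree $f$, then
\[
c_{X/L}=\prod_{d\mid f}\left(a_d\cdot e^{r_d}\cdot\gcd(e,2)^{s_d}\right)^{\varphi(d)},
\]
where $\varphi$ denotes Euler's function.
\end{theorem}

As in \cite{betts}, there is no restriction on $p$ or on the genus, and the genus $0$ quotient of $X$ need not have a rational point. Taking $e=1$ gives the following consequence.

\begin{corollary}[{\cite[Corollary~1.1.2]{betts}}]
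If $X/K$ is semistable and hyperelliptic and $L/K$ is unramified of prime degree $q$, then $c_{X/L}/c_{X/K}=a_q^{q-1}$.
\end{corollary}

\subsection{Laplacians and Tamagawa numbers}

Standard results turn theorem~\ref{thm:main} into a statement about the dual graph $\G$ of the special fibre and its Frobenius automorphism $F$. The proof in \cite{betts} encodes $\G$ as a tree with a marked subgraph and a signed action, called a BY tree. It obtains the dependence on $e$ from the cohomology of lattices attached to such trees. For the dependence on $f$ it develops a theory of ``fixpoint filtrations'' of $\Z[F]$-modules and argues by induction over BY trees.

We work with $\G$ itself and need none of this apparatus. The proof rests on three observations.
\begin{enumerate}
	\item Up to an elementary factor, the Tamagawa number is the determinant of the Laplacian $\Delta$ on the Frobenius-invariant divisors of degree $0$ (proposition~\ref{prop:formula}). For $F^f$, this determinant is $\prod_{\zeta^f=1}D(\zeta)$, where $D(\zeta)$ is the determinant of $\Delta$ on the $\zeta$-eigenspace of $F$.
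	\item In the hyperelliptic case, $F$ is conjugate in $\Aut(\G)$ to its coprime powers (lemma~\ref{lem:hyperelliptic}). So the $\varphi(d)$ Galois-conjugate numbers $D(\zeta)$ with $\zeta$ of order $d$ are all equal. This accounts for the exponent $\varphi(d)$.
	\item The monodromy pairing factors through the lattice of edges, on which $F$ acts by signed permutations. This accounts for the term $\gcd(e,2)$ (proposition~\ref{prop:ramified}).
\end{enumerate}
The proof also identifies $r_d$ as the multiplicity of a primitive $d$th root of unity $\zeta$ as an eigenvalue of $F$ on $\H_1(\G,\C)$, and $a_d$ as $D(\zeta)$ when $d\geq3$. The explicit formula for BY trees and the theorem on degenerating families in \cite{betts} are separate results, which we neither use nor reprove.

\begin{remark}
From \cite{betts} we keep the reduction to graphs, and the plan of treating $e$ and $f$ separately and then combining them by M\"obius inversion. For totally ramified extensions, Betts and V.~Dokchitser \cite{betts-dokchitser} proved that $c_{A/L}=c_{A/K}\cdot e^r\cdot\#\mathfrak B[e]$ for any semistable principally polarised abelian variety $A$, where $r$ is the split toric rank and $\mathfrak B$ is a certain finite group. That $2$ kills $\mathfrak B$ in the case of BY trees is \cite[Lemma~3.4.1]{betts}. Proposition~\ref{prop:ramified} proves the resulting formula directly, for all graphs.
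\end{remark}

\begin{remark}
Proposition~\ref{prop:formula} is a variant of the computation of Tamagawa numbers by Bosch and Liu \cite[\S1]{bosch-liu}; see also \cite{flach-siebel} for a formulation with the index and period, and \cite{srinivasan,dokchitser} for graph-theoretic formulae valid without semistability. We give a direct proof of the version we need. Factoring a Laplacian determinant over characters is standard in the study of abelian covers of graphs (see e.g.\ \cite{vallieres}). The conjugacy in lemma~\ref{lem:hyperelliptic} adapts the familiar fact that an automorphism of a finite tree is conjugate to its coprime powers (cf.\ \cite{gns}). The main point of this paper is that this conjugacy explains theorem~\ref{thm:main}.
\end{remark}

\section{Graphs and Tamagawa numbers}

We first recall how Tamagawa numbers are read off from dual graphs, and then prove the two properties of hyperelliptic graphs that we need.

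\subsubsection{Conventions}\label{sss:conventions}

Graphs are finite, non-empty and connected, in the sense of \cite[\S I.2.1]{serre}. An oriented edge $y$ has an origin $o(y)$, a terminus $t(y)$ and an inverse $\bar y\neq y$. Loops and multiple edges are allowed, and automorphisms may invert edges. We write $\G^{(e)}$ for the graph obtained by dividing every edge of $\G$ into $e$ edges; automorphisms of $\G$ extend to it. The automorphisms of $\G$ are the same as the automorphisms of $\G^{(2)}$ which preserve the set of original vertices, and these invert no edge of $\G^{(2)}$.

If $\sigma$ is an automorphism of finite order of an abelian group $M$, then $M^\sigma$ and $M_\sigma$ denote the kernel and cokernel of $\sigma-1$. We use three elementary facts without comment: the functor $M\mapsto M_\sigma$ is right exact; the natural map $M^\sigma\otimes\Q\to M_\sigma\otimes\Q$ is an isomorphism; and $\#M^\sigma=\#M_\sigma$ when $M$ is finite. Determinants on the zero space are $1$.

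\subsection{Graph Jacobians}

Given a graph $\G$, let $C_0$ be the free abelian group on its vertices, and let $C_1$ be the abelian group generated by its oriented edges subject to $\bar y=-y$. With $\partial y=t(y)-o(y)$ and $\Lambda=\H_1(\G,\Z)$, there is an exact sequence
\begin{equation}\label{eq:chains}
0\to\Lambda\to C_1\xrightarrow{\partial}C_0\xrightarrow{\deg}\Z\to0\,.
\end{equation}
We give $C_0$ and $C_1$ the inner products for which the vertices and the edges are orthonormal, and write $\partial^*$ for the adjoint of $\partial$.

\begin{definition}
The \emph{Laplacian} of $\G$ is $\Delta=\partial\partial^*\colon C_0\to C_0$. The \emph{Picard group} of $\G$ is $\Pic=C_0/\Delta C_0$, and the \emph{Jacobian} of $\G$ is its degree $0$ part $\Phi_\G=\partial C_1/\Delta C_0$. The \emph{Tamagawa number} of an automorphism $\sigma$ of $\G$ is $c_{\G,\sigma}=\#\Phi_\G^\sigma$.
\end{definition}

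The Laplacian commutes with $\Aut(\G)$ and is positive semidefinite, with kernel spanned by the sum $u$ of all the vertices. So $\Phi_\G$ is finite, and $\Delta$ is positive definite on the space
\[
W:=\partial C_1\otimes\C
\]
of complex divisors of degree $0$.

We also need the usual description of $\Phi_\G$ in terms of cycles \cite{bacher}. Let $\Lambda^\vee=\Hom(\Lambda,\Z)$, and let $\beta$ be the composite $\Lambda\hookrightarrow C_1\to\Lambda^\vee$, the second map being given by the inner product.

\begin{lemma}\label{lem:cycles}
For every $e\in\N$ there is an $\Aut(\G)$-equivariant isomorphism $\Phi_{\G^{(e)}}\cong\Lambda^\vee/e\beta(\Lambda)$.
\end{lemma}

\begin{proof}
The groups in \eqref{eq:chains} are free, so the dual sequence is exact and $\Lambda^\vee=C_1/\partial^*C_0$. Hence $\Lambda^\vee/\beta(\Lambda)=C_1/(\Lambda+\partial^*C_0)$, which $\partial$ maps isomorphically onto $\Phi_\G$. Passing from $\G$ to $\G^{(e)}$ leaves $\Lambda$ unchanged and multiplies its inner product by $e$.
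\end{proof}

\subsubsection{Relation to geometry}\label{sss:geometry}

Let $X/K$ be semistable of genus $\geq1$. Its minimal regular model $\X$ is semistable \cite[Theorem~10.3.34(a)]{liu}. Let $\G$ be the dual graph of $\X_{\bar k}$, whose vertices are the irreducible components and whose oriented edges are the branches at the nodes, and let $F\in\Aut(\G)$ be induced by Frobenius. We use the following classical results.
\begin{enumerate}[(a)]
	\item For any regular semistable model of a curve, the geometric component group of the N\'eron model of its Jacobian is Frobenius-equivariantly isomorphic to the Jacobian of the dual graph. This is Raynaud's theorem \cite[Theorem~9.6.1]{blr}, \cite[Theorem~1.1]{bosch-liu}, the intersection matrix being $-\Delta$.
	\item If $L/K$ has ramification degree $e$ and residue degree $f$, then the minimal desingularisation of $\X_{\O_L}$ is a regular semistable model of $X_L$, in whose geometric special fibre each node of $\X_{\bar k}$ is replaced by a chain of $e-1$ projective lines \cite[\S10.3, especially Corollary~10.3.25]{liu}. Its dual graph is thus $\G^{(e)}$, on which the Frobenius of $L$ acts as $F^f$.
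	\item The identity component of the N\'eron model of $\Jac(X)$ is $\Pic^0_{\X/\O_K}$, and the character group of the maximal torus in its geometric special fibre is canonically $\H_1(\G,\Z)$ \cite[Theorem~9.5.4 and Example~9.2.8]{blr}.
\end{enumerate}
By (a) and (b), we have
\begin{equation}\label{eq:dictionary}
c_{X/L}=c_{\G^{(e)},F^f}\,.
\end{equation}

\subsection{Hyperelliptic graphs}

\begin{definition}
A \emph{hyperelliptic graph} is a graph $\G$ together with an automorphism $\iota$ which satisfies $\iota^2=1$ and acts as $-1$ on $\Lambda$.
\end{definition}

This is equivalent to the condition in \cite{betts} that the topological quotient $\G/\iota$ be a tree. It is inherited by each subdivision $\G^{(e)}$.

\begin{lemma}\label{lem:hyperelliptic}
Let $(\G,\iota)$ be a hyperelliptic graph, let $F$ be an automorphism of $\G$ commuting with $\iota$, and let $N\in\N$ be even with $F^N=1$. Then:
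\begin{enumerate}
	\item\label{part:vertex} $F^2$ fixes a vertex of $\G$; and
	\item\label{part:conjugate} for every integer $j$ prime to $N$, there is a $\tau\in\Aut(\G)$ with $\tau F\tau^{-1}=F^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{part:vertex}: By \eqref{eq:chains}, every automorphism $\gamma$ satisfies the Lefschetz formula
\[
\tr(\gamma\mid C_0)-\tr(\gamma\mid C_1)=1-\tr(\gamma\mid\Lambda)\,.
\]
The right-hand sides for $\gamma=F$ and $\gamma=\iota F$ add up to $2$. So one of these two automorphisms has non-zero trace on $C_0$ or $C_1$, and hence preserves a vertex or an unoriented edge. Its square, which is $F^2$, then fixes a vertex.

\eqref{part:conjugate}: The group $\Gamma=\langle F,\iota\rangle$ is abelian and killed by $N$, so $\gamma\mapsto\gamma^j$ is an automorphism of $\Gamma$ which preserves every subgroup. The quotient graph $\G^{(2)}/\Gamma$ is a tree, since its first rational homology is the space of $\Gamma$-coinvariants of $\Lambda\otimes\Q$, which vanishes as $\iota$ acts by $-1$. Lifting this tree one edge at a time (cf.\ \cite[\S I.3.1]{serre}), we find a subgraph $T\subseteq\G^{(2)}$ containing exactly one member of each $\Gamma$-orbit of vertices and of oriented edges. Define
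\[
\tau(\gamma x):=\gamma^jx\qquad(\gamma\in\Gamma,\ \text{$x$ a vertex or oriented edge of $T$}).
\]
Since $\gamma\mapsto\gamma^j$ preserves the stabiliser of $x$, this is a well-defined permutation of each orbit $\Gamma x$. It commutes with $y\mapsto o(y)$ and $y\mapsto\bar y$ because $T$ is a subgraph. So $\tau$ is an automorphism of $\G^{(2)}$ preserving the set of original vertices, that is, an automorphism of $\G$. By construction $\tau F=F^j\tau$.
\end{proof}

\subsubsection{Relation to geometry}\label{sss:hyperelliptic_geometry}

Suppose that the curve $X$ in \S\ref{sss:geometry} is hyperelliptic, with involution $\iota$. Then $\iota$ extends to the minimal regular model, and the induced automorphism of $\G$ commutes with $F$ because $\iota$ is defined over $K$. For a divisor $E$ of degree $0$ on $X_{\overline K}$, the divisor $E+\iota E$ is pulled back from a curve of genus $0$, so is principal. Hence $\iota$ acts as $-1$ on $\Jac(X)$, therefore on its N\'eron model, and therefore on $\Lambda$ by (c). So $(\G,\iota)$ is a hyperelliptic graph.

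\section{The determinant formula}

We next express the Tamagawa number of any automorphism of any graph as a determinant. For $\sigma=1$ the result is Kirchhoff's formula for $\#\Phi_\G$ in terms of the eigenvalues of $\Delta$.

\begin{definition}
The \emph{index} $\delta(\sigma)$ and the \emph{period} $\delta'(\sigma)$ of $\sigma\in\Aut(\G)$ are the positive generators of the subgroups $\deg(C_0^\sigma)$ and $\deg(\Pic^\sigma)$ of $\Z$, respectively. Thus $\delta(\sigma)$ is the greatest common divisor of the sizes of the $\sigma$-orbits of vertices.
\end{definition}

\begin{proposition}\label{prop:formula}
Let $\G$ be a graph with $n$ vertices and let $\sigma\in\Aut(\G)$. Then
\[
c_{\G,\sigma}=\frac{\delta(\sigma)\,\delta'(\sigma)}{n}\cdot\det(\Delta\mid W^\sigma)\,.
\]
\end{proposition}

\begin{proof}
Let $A=(C_0)_\sigma$, which is the free abelian group on the $\sigma$-orbits of vertices, and let $A^0$ be the kernel of $\deg\colon A\to\Z$. Then $\Pic_\sigma=A/\Delta A$. The snake lemma for $\sigma-1$ acting on $0\to\Phi_\G\to\Pic\to\Z\to0$ gives an exact sequence
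\[
\Pic^\sigma\xrightarrow{\deg}\Z\to(\Phi_\G)_\sigma\to A/\Delta A\xrightarrow{\deg}\Z\,,
\]
and so
\[
c_{\G,\sigma}=\#(\Phi_\G)_\sigma=\delta'(\sigma)\cdot[A^0:\Delta A]=\delta'(\sigma)\cdot\frac{[A^0:\Delta A^0]}{[\Delta A:\Delta A^0]}\,.
\]
Now $A\otimes\C\cong(C_0\otimes\C)^\sigma=W^\sigma\oplus\C u$, compatibly with $\Delta$ and $\deg$. Hence the numerator is $\det(\Delta\mid W^\sigma)$, and the kernel of $\Delta$ on $A\otimes\C$ is spanned by the image $\bar u$ of $u$. The coordinates of $\bar u$ in $A$ are the sizes of the orbits, so the kernel of $\Delta$ on $A$ is generated by $\bar u/\delta(\sigma)$. The denominator is therefore
\[
[A:A^0+\Z\cdot\bar u/\delta(\sigma)]=\deg(\bar u)/\delta(\sigma)=n/\delta(\sigma)\,.\qedhere
\]
\end{proof}

\section{Tamagawa numbers in field extensions}

We now prove the combinatorial form of theorem~\ref{thm:main}.

\begin{theorem}\label{thm:combinatorial}
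Let $(\G,\iota)$ be a hyperelliptic graph, let $F$ be an automorphism of $\G$ commuting with $\iota$, and let $N\in\N$ be even with $F^N=1$. There are triples $(a_d,r_d,s_d)\in\N\times\N_0\times\Z$, equal to $(1,0,0)$ unless $d\mid N$, such that for all $e,f\in\N$
\[
c_{\G^{(e)},F^f}=\prod_{d\mid f}\left(a_d\cdot e^{r_d}\cdot\gcd(e,2)^{s_d}\right)^{\varphi(d)}.
\]
\end{theorem}

\subsection{Totally ramified extensions}

The dependence on $e$ needs no hypothesis on the graph.

\begin{proposition}\label{prop:ramified}
Let $\G$ be a graph and let $\sigma\in\Aut(\G)$. There is an $s\in\N_0$ such that for all $e\in\N$
\[
c_{\G^{(e)},\sigma}=c_{\G,\sigma}\cdot e^{\rk\Lambda^\sigma}\cdot\gcd(e,2)^s\,.
\]
\end{proposition}

\begin{proof}
Let $M$ be the image of the map
\[
\beta_\sigma\colon\Lambda_\sigma\to(C_1)_\sigma\to(\Lambda^\vee)_\sigma\,.
\]
By lemma~\ref{lem:cycles},
\[
c_{\G^{(e)},\sigma}=[(\Lambda^\vee)_\sigma:eM]=c_{\G,\sigma}\cdot[M:eM]\,.
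\]
Since $\beta_\sigma\otimes\Q$ is an isomorphism, $M$ has rank $r=\rk\Lambda^\sigma$, and every torsion element of $M$ comes from a torsion element of $\Lambda_\sigma$, hence from one of $(C_1)_\sigma$. But $(C_1)_\sigma$ is a direct sum of one cyclic group for each orbit of unoriented edges, namely $\Z/2\Z$ if some power of $\sigma$ inverts the edges in the orbit, and $\Z$ otherwise. So $M\cong\Z^r\oplus(\Z/2\Z)^s$ for some $s$, and $[M:eM]=e^r\gcd(e,2)^s$.
\end{proof}

\subsection{Unramified extensions}

The dependence on $f$ is where lemma~\ref{lem:hyperelliptic} enters. Its second part controls the determinant in proposition~\ref{prop:formula}, and its first part controls the index and period.

\begin{proposition}\label{prop:unramified}
In the setting of theorem~\ref{thm:combinatorial}, there are $a_d\in\N$, equal to $1$ unless $d\mid N$, such that for all $f\in\N$
\[
c_{\G,F^f}=\prod_{d\mid f}a_d^{\varphi(d)}\,.
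\]
\end{proposition}

\begin{proof}
For a root of unity $\zeta$, let $W_\zeta=\ker(F-\zeta)\subseteq W$ and $D(\zeta)=\det(\Delta\mid W_\zeta)$. Since $W^{F^f}=\bigoplus_{\zeta^f=1}W_\zeta$, proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:factorisation}
c_{\G,F^f}=\frac{\delta(F^f)\,\delta'(F^f)}{n}\cdot\prod_{\zeta^f=1}D(\zeta)\,.
\end{equation}

(1) \textit{$D(\zeta)$ is a positive integer which depends only on the order of $\zeta$.}

If $\zeta^N\neq1$, then $W_\zeta=0$ and $D(\zeta)=1$. Suppose that $\zeta^N=1$, and let $j$ be prime to $N$. As $F$ and $\Delta$ are defined over $\Q$, the number $D(\zeta)$ lies in $\Q(\mu_N)$, and the automorphism of this field which raises $\mu_N$ to the $j$th power sends $D(\zeta)$ to $D(\zeta^j)$. On the other hand, the automorphism $\tau$ of lemma~\ref{lem:hyperelliptic}\eqref{part:conjugate} commutes with $\Delta$ and maps $W_{\zeta^j}$ onto $\ker(F^j-\zeta^j)=W_\zeta$. So $D(\zeta^j)=D(\zeta)$. Thus $D(\zeta)$ is rational and depends only on the order of $\zeta$. It is a product of non-zero eigenvalues of $\Delta$, which are positive algebraic integers, so it lies in $\N$.

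\smallskip

(2) \textit{$\delta(F^f)$ and $\delta'(F^f)$ depend only on the parity of $f$.}

Let $M$ be either $C_0$ or $\Pic$. By lemma~\ref{lem:hyperelliptic}\eqref{part:vertex}, there is a $v\in M$ of degree $1$ fixed by $F^2$. So $\deg(M^{F^f})=\Z$ when $f$ is even. When $f$ is odd and $x\in M^{F^f}$, the element
\[
(x+Fx+\dots+F^{f-1}x)-\tfrac{f-1}2\deg(x)\cdot(v+Fv)
\]
is fixed by $F$ and has the same degree as $x$. So $\deg(M^{F^f})=\deg(M^F)$.

\smallskip

For $d\geq3$, let $a_d$ be the value of $D$ at the primitive $d$th roots of unity. Comparing \eqref{eq:factorisation} for $f$ and for $\gcd(f,2)$, and using (1) and (2), we find
\[
c_{\G,F^f}=c_{\G,F^{\gcd(f,2)}}\cdot\prod_{d\mid f,\ d\geq3}a_d^{\varphi(d)}\,.
\]
As $\varphi(1)=\varphi(2)=1$, the result follows with $a_1=\#\Phi_\G^F$ and $a_2=[\Phi_\G^{F^2}:\Phi_\G^F]$.
\end{proof}

\subsection{General extensions}\label{ss:general}

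\begin{proof}[Proof of theorem~\ref{thm:combinatorial}]
Proposition~\ref{prop:unramified}, applied to $\G^{(e)}$, provides $a_d(e)\in\N$, equal to $1$ unless $d\mid N$, with $c_{\G^{(e)},F^f}=\prod_{d\mid f}a_d(e)^{\varphi(d)}$ for all $f$. Put $a_d=a_d(1)$. Let $r_d\in\N_0$ be the multiplicity of the $d$th cyclotomic polynomial in the characteristic polynomial of $F$ on $\Lambda$, so that $\rk\Lambda^{F^f}=\sum_{d\mid f}\varphi(d)r_d$. M\"obius inversion and proposition~\ref{prop:ramified} give
\[
a_d(e)^{\varphi(d)}=\prod_{f\mid d}\left(c_{\G^{(e)},F^f}\right)^{\mu(d/f)}=\left(a_d\cdot e^{r_d}\right)^{\varphi(d)}\cdot\gcd(e,2)^{S_d}
\]
for some $S_d\in\Z$ independent of $e$. Taking $e=2$ shows that $2^{S_d}$ is the $\varphi(d)$th power of a rational number, so $S_d=\varphi(d)s_d$ with $s_d\in\Z$. Hence $a_d(e)=a_d\cdot e^{r_d}\cdot\gcd(e,2)^{s_d}$, as required. If $d\nmid N$, then $r_d=0$ and $a_d(e)=1$ for all $e$, so the triple is $(1,0,0)$.
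\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
In genus $0$ we have $c_{X/L}=1$ for all $L$. In positive genus, \S\ref{sss:hyperelliptic_geometry} shows that theorem~\ref{thm:combinatorial} applies to the dual graph of $X$, with $N$ twice the order of $F$, and we conclude by \eqref{eq:dictionary}.
\end{proof}

\subsection{Worked examples}

\begin{example}
Let $\G$ consist of two vertices joined by three edges, let $\iota$ invert each edge, and let $F$ be the composite of $\iota$ with a cyclic permutation of the edges. No vertex of any $\G^{(e)}$ is fixed by $F$. By lemma~\ref{lem:cycles} we have $\Phi_{\G^{(e)}}\cong\Z[\omega]/(e(1-\omega))$, where $\omega$ is a primitive cube root of unity and $F$ acts as $-\omega$. The Tamagawa numbers for $f=1,2,3,6$ are therefore $1$, $3$, $\gcd(e,2)^2$ and $3e^2$, and the triples for $d=1,2,3,6$ are
\[
(1,0,0),\quad(3,0,0),\quad(1,0,1),\quad(1,1,-1)\,.
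\]
So $s_d$ can be negative, although the exponent in proposition~\ref{prop:ramified} cannot.
\end{example}

\begin{example}
Betts \cite[Example~2.1.9]{betts} shows that theorem~\ref{thm:main} fails for a non-hyperelliptic curve whose dual graph is a wheel with five spokes, rotated by $F$. The hub is fixed, so all indices and periods are $1$. For a primitive fifth root of unity $\zeta$, the space $W_\zeta$ is a line supported on the rim, and
\[
D(\zeta)=3-\zeta-\zeta^{-1}=\frac{7\pm\sqrt5}2\,.
\]
Thus \eqref{eq:factorisation}, which holds for any graph, recovers his value $c_{\G,F^5}/c_{\G,F}=11^2$. Here $F$ is conjugate to $F^{-1}$ but not to $F^2$. Accordingly the four factors $D(\zeta)$ agree only in pairs, and their product is a square but not a fourth power.
\end{example}

\end{document}
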